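\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ab}{G/\overline{[G,G]}}
\newcommand{\gp}[1]{\langle #1\rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Weak mixing and isometric coefficients]
{Weak mixing and ergodicity with isometric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
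Glasner and Weiss asked for a weakly mixing nonsingular action which is not ergodic with isometric coefficients. We construct an infinite measure preserving transformation of this kind, and give a necessary and sufficient condition for a group to have such an action. The condition holds for all countably infinite linear groups and all countable acylindrically hyperbolic groups. An abelian or connected group satisfies it exactly when its abelianization is not compact. It fails for a suitable Tarski monster.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $G$ is a locally compact second countable group, and a \emph{system} is a nonsingular action of $G$ on a standard probability space. An action preserving a $\sigma$-finite measure is viewed as a system by passing to an equivalent probability measure. Unitary representations are continuous and act on separable Hilbert spaces. An \emph{isometric $G$-space} is a complete separable metric space on which $G$ acts continuously by isometries. We compare the following properties.

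\begin{defn}
A system $(X,\mu)$ is
\begin{enumerate}
\item \emph{weakly mixing} (WM) if its product with each ergodic probability preserving system is ergodic;
\item \emph{ergodic with unitary coefficients} (EUC) if each measurable equivariant map from $X$ to the space of a unitary representation is a.e.\ constant;
\item \emph{ergodic with isometric coefficients} (EIC) if the same holds for maps to isometric $G$-spaces.
\end{enumerate}
\end{defn}

Glasner and Weiss \cite[Theorems 1.1 and 1.2]{GW} proved that
$$
\text{EIC}\ \imp\ \text{EUC}\ =\ \text{WM},
$$
and that the three properties agree for probability preserving systems. They left open whether the implication is ever strict \cite[Problem 1.4]{GW}. We show that it is, already for $G=\Z$, and that the answer for a given group is governed by the following notion.

\begin{defn}
An isometric $G$-space is \emph{exotic} if it has more than one point, its orbits are dense, and each continuous equivariant map from it to the space of a unitary representation is constant.
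\end{defn}

\begin{thm}\label{main}
\begin{enumerate}
\item $G$ has a system which is WM but not EIC if and only if it has an exotic space. For countable $G$ the system can then be chosen free and infinite measure preserving.
\item $G$ has an exotic space if $\ab$ is not compact. The converse holds when $G$ is abelian or connected.
\item A countable group has an exotic space if it has an infinite quotient which is virtually solvable, linear over some field, mixed identity free, or acylindrically hyperbolic.
\item There is an infinite two-generator group for which WM $=$ EIC.
\end{enumerate}
\end{thm}

\begin{rmks}
\begin{enumerate}
\item Ergodicity with coefficients goes back to Burger and Monod \cite{BM}. EIC is also called metric ergodicity.
\item Loh and Silva \cite{LS} showed that weak double ergodicity implies EIC. Haddock, Leng and Silva \cite{HLS} disproved the converse, and deduced EIC from WM under additional hypotheses. Tserunyan and Zomback \cite{TZ} recently placed a hierarchy of chaining properties above EIC. They list the problem of Glasner and Weiss as open for countable groups. Corollary \ref{Zexa} also answers one of their questions.
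\item The word ``exotic'' is borrowed from the theory of topological groups without unitary representations. Abelian examples are due to Herer and Christensen \cite{HC} and Banaszczyk \cite{Ba}. Our use of expanders follows Gromov's observation that they do not embed coarsely in Hilbert space \cite{Gr}.
\item Our measures come from time dependent random walks, as in Connes and Woods \cite{CW}, and from the $(C,F)$-construction of del Junco \cite{dJ} and Danilenko \cite{Da}.
\item For semisimple groups, the converse in part (2) is essentially contained in the work of Bader and Gelander \cite{BG}.
\item The group in part (4) is a variant of Ol'shanskii's Tarski monster \cite{Ol}. Osin and Sonkin \cite{OS} used the bounded length of his relations to obtain uniform Kazhdan constants, and property (P) of Section \ref{sec,monster} is their idea. Non-topologizable monsters were built in \cite{KOO}. We need more, namely that all left invariant metrics are discrete.
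\end{enumerate}
\end{rmks}

In Section \ref{sec,crit} we decide which isometric spaces carry a weakly mixing measure, and in Section \ref{sec,inf} we make the measure invariant. This gives part (1). Section \ref{sec,Z} builds exotic spaces for $\R$ and for virtually abelian groups, and Section \ref{sec,lin} completes part (3). Section \ref{sec,conn} proves part (2). The last section proves part (4), and is the only one which depends on Ol'shanskii's theory.

\section{A topological criterion}\label{sec,crit}

Let $(Z,d)$ be an isometric $G$-space with a dense orbit. Then all its orbits are dense. Fix $z_0\in Z$ and put
$$
\ell(g)=d(gz_0,z_0),\qquad B_\ep=\{g\in G:\ell(g)<\ep\}.
$$
The function $\ell$ is continuous, symmetric and subadditive.

\begin{thm}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $Z$ carries a quasi-invariant probability measure which is WM.
\item Each continuous equivariant map from $Z$ to the space of a unitary representation is constant.
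\item There is $C\ge1$ such that for all $\ep>0$, all unitary representations $\pi$ and all vectors $v$,
$$
\sup_{g\in G}\|\pi(g)v-v\|\le C\sup_{g\in B_\ep}\|\pi(g)v-v\|.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\imp$ (2). The support of the measure is invariant, so it is all of $Z$. By EUC a continuous equivariant map is a.e.\ constant, hence constant.

(2) $\imp$ (3). Let $\eta=\sup_{g\in B_\ep}\|\pi(g)v-v\|$. For $z\in Z$ put
$$
S(z)=\{g:d(gz_0,z)<\ep/2\}.
$$
This set is open and nonempty, $S(hz)=hS(z)$, and $S(z)^{-1}S(z)\subset B_\ep$. So the closed convex hull of $\pi(S(z))v$ has diameter at most $\eta$. Let $\psi(z)$ be its element of least norm. Then $\psi$ is equivariant, and $\|\psi(z)-v\|\le\eta$ when $d(z,z_0)<\ep/2$.

Let $D=\{g_1,g_2,\dots\}$ be a dense subgroup of $G$. The vector $\psi(z)$ is the limit of the elements of least norm in the convex hulls of $\{\pi(g_i)v:i\le k,\ g_i\in S(z)\}$. Hence $\psi$ is Borel, and its restriction to some comeager set $Z_1$ is continuous. We may take $Z_1$ to be $D$-invariant.

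Pick $z_1\in Z_1$ with $d(z_1,z_0)<\ep/2$. Since both actions are isometric, continuity at $z_1$ makes $\psi$ uniformly continuous on the dense set $Dz_1$. The continuous extension of $\psi|_{Dz_1}$ to $Z$ is equivariant, hence constant. Thus $\psi(z_1)$ is an invariant vector within $\eta$ of $v$, and (3) holds with $C=2$.

The implication (3) $\imp$ (1) is proved after the next two lemmas.
\end{proof}

\begin{lem}\label{avg}
Assume (3). Let $\la$ be an absolutely continuous probability measure on $G$ and let $\ep,\delta>0$. There is a probability measure $\kappa$ on $B_\ep$ such that, for all $\pi$ and all $v,w$ of norm at most $1$,
\begin{equation}\label{star}
\int\|\pi(g)w-w\|^2\,d\la(g)\le16C^2\int\|\pi(g)v-w\|^2\,d\kappa(g)+\delta .
\end{equation}
Suppose also that $G$ is countable, $B_{\ep/4}$ is infinite, and $F\subset G$ is finite and nonempty. Then $\kappa$ can be chosen uniform on a finite set with at least four elements, such that the translates $Fc$ by its elements are pairwise disjoint.
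\end{lem}

\begin{proof}
Let $P$ be the set of continuous positive definite functions $\psi$ with $\psi(1)\le1$. It is convex and weak$^*$ compact in $L_\infty(G)$. If $\psi(g)=\langle\pi(g)w,w\rangle$, then
$$
1-\operatorname{Re}\psi(g)=1-\|w\|^2+\tfrac12\|\pi(g)w-w\|^2 .
$$
So by (3), for every $\psi\in P$,
$$
\inf_{\kappa'}\Big(\int(1-\operatorname{Re}\psi)\,d\la-C^2\int(1-\operatorname{Re}\psi)\,d\kappa'\Big)\le0,
$$
where $\kappa'$ runs over the absolutely continuous probability measures on $B_{\ep/4}$. The expression is affine in each variable and continuous in $\psi$. By the minimax theorem, a single $\kappa'$ makes it at most $\delta/4$ on all of $P$. Applying this to unit vectors and rescaling, we get
$$
\int\|\pi(g)w-w\|^2\,d\la\le C^2\int\|\pi(g)w-w\|^2\,d\kappa'+\delta/2\qquad(\|w\|\le1).
$$
Put $e(g)=\|\pi(g)v-w\|$. Since $\|\pi(g)w-w\|\le e(1)+e(g)$, the average $\kappa$ of $\kappa'$ and the point mass at $1$ satisfies \eqref{star}.

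For the last assertion, at the cost of another $\delta/2$, replace $\kappa'$ by the empirical measure of a list $c_1,\dots,c_k\in B_{\ep/4}$. For $i=1,\dots,k$ choose $s_i,t_i,r_i\in B_{\ep/4}$, in this order, and put $u_i=c_is_it_i^{-1}r_i\in B_\ep$. We require that $xy^{-1}\notin F^{-1}F$ for any two of the $4k$ elements $s_i,t_i,r_i,u_i$. Each choice has to avoid only finitely many values, so this is possible. Comparing consecutive terms of
$$
\pi(c_i)w,\quad \pi(c_is_i)v,\quad \pi(c_is_it_i^{-1})w,\quad \pi(u_i)v,\quad w
$$
gives $\|\pi(c_i)w-w\|\le e(s_i)+e(t_i)+e(r_i)+e(u_i)$. Hence the uniform measure on the $4k$ elements satisfies \eqref{star}.
\end{proof}

Let $\la_0$ be a probability measure equivalent to Haar measure. Inductively, let $\kappa_n$ be given by Lemma \ref{avg} for $\la=\la_{n-1}$, $\delta=1/n$ and some $\ep_n\le2^{-n}$, and put $\la_n=\la_{n-1}*\kappa_n$. Let $\xi_0,\xi_1,\xi_2,\dots$ be independent, with laws $\la_0,\kappa_1,\kappa_2,\dots$. The law $\la_n$ of $\eta_n=\xi_0\xi_1\cdots\xi_n$ is equivalent to Haar measure.

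\begin{lem}\label{mart}
Let $X$ be a standard Borel $G$-space. Suppose that $\zeta_n$, $n\ge0$, is an $X$-valued Borel function of $(\xi_m)_{m>n}$, and that $\zeta=\eta_n\zeta_n$ does not depend on $n$. Then the law $\mu$ of $\zeta$ is quasi-invariant and EUC.
\end{lem}

\begin{proof}
The measure $\mu$ is quasi-invariant because $\la_0$ is. Let $\phi$ be an equivariant map from $(X,\mu)$ to the space of $\pi$. Replacing $\phi$ by $\phi/(1+\|\phi\|)$, we may assume $\|\phi\|\le1$.

Put $f_n(g)=\E\,\phi(g\zeta_n)$. For each $h\in G$ we have $f_n(hg)=\pi(h)f_n(g)$ for a.e.\ $g$. Hence $\pi(g)^{-1}f_n(g)$ is a.e.\ equal to a constant $v_n$, and
$$
M_n:=\E(\phi(\zeta)\mid\xi_0,\dots,\xi_n)=\pi(\eta_n)v_n .
$$
This martingale converges to $\phi(\zeta)$ in $L_2$. In particular
$$
\int\|\pi(g)v_n-v_{n-1}\|^2\,d\kappa_n(g)=\E\|M_n-M_{n-1}\|^2\to0 .
$$
By \eqref{star},
$$
\E\|M_{n-1}-v_{n-1}\|^2=\int\|\pi(g)v_{n-1}-v_{n-1}\|^2\,d\la_{n-1}(g)\to0 .
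$$
So $\phi(\zeta)$ is an $L_2$ limit of constants, and is therefore constant.
\end{proof}

\begin{proof}[Proof of (3) $\imp$ (1)]
Since $\ell(\xi_m)<2^{-m}$, the limits
$$
\zeta_n=\lim_m\xi_{n+1}\cdots\xi_mz_0
$$
exist in $Z$. Apply Lemma \ref{mart} and the equality EUC $=$ WM.
\end{proof}

\begin{cor}\label{iff}
$G$ has a system which is WM but not EIC if and only if it has an exotic space.
\end{cor}

\begin{proof}
An exotic space carries a WM measure of full support, and the identity map shows that this system is not EIC. Conversely, let $(X,\mu)$ be WM and let $\phi$ be a non-constant equivariant map to an isometric $G$-space. Then $\phi_*\mu$ is WM. Its support has more than one point, and has dense orbits because the distance to any orbit is an invariant function. By Theorem \ref{crit} the support is exotic.
\end{proof}

\section{Infinite measure preserving models}\label{sec,inf}

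\begin{thm}\label{inf}
Let $G$ be countable and let $Z$ be an exotic $G$-space. There is a free WM action of $G$ on a space $X$, preserving an infinite non-atomic $\sigma$-finite measure, with an equivariant map $\Phi:X\to Z$. If $z_0$ has trivial stabilizer, $\Phi$ can be chosen injective.
\end{thm}

\begin{proof}
Every $B_\ep$ is infinite. Otherwise $Z$ would be discrete, and $z\mapsto\delta_z\in\ell_2(Z)$ would be continuous, equivariant and non-constant.

Let $E_n\ni1$ be finite sets increasing to $G$, and let $F_0=\{1\}$. Choose the measures $\kappa_n$ as above, with $\kappa_n$ uniform on a finite set $C_n\subset B_{\ep_n}$ for which the sets $F_{n-1}c$, $c\in C_n$, are disjoint. After $C_n$, choose a finite set $F_n\supset E_nF_{n-1}C_n\cup\{1\}$. Put
$$
X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots .
$$
Give each point of $F_n$ the mass $(|C_1|\cdots|C_n|)^{-1}$, and give each $C_m$ the measure $\kappa_m$. The map $(f,c_n,c_{n+1},\dots)\mapsto(fc_n,c_{n+1},\dots)$ is a measure preserving embedding of $X_{n-1}$ in $X_n$. Let $X=\bigcup X_n$. The formula
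$$
g(f,c_{n+1},\dots)=(gf,c_{n+1},\dots)
$$
makes sense, for given $g$ and a given point, once $n$ is large. It defines a free measure preserving action with $X=GX_0$.

Apply Lemma \ref{mart} with $\zeta_n=(1,\xi_{n+1},\xi_{n+2},\dots)\in X_n$. The law of $\zeta=\xi_0\zeta_0$ is equivalent to the invariant measure, so the action is WM. The map
$$
\Phi(f,c_{n+1},\dots)=\lim_m fc_{n+1}\cdots c_mz_0
$$
is equivariant. It is not a.e.\ constant, since $Z$ has no fixed point. So the action is not EIC, and by \cite[Theorem 1.1]{GW} the invariant measure is infinite.

If $z_0$ has trivial stabilizer, let the $\ep_m$ decrease so fast that, for each $n$, the sum $\sum_{m>n}\ep_m$ is less than half the least distance between distinct points of $F_nz_0$. Distinct points of $X$ have distinct $F_n$-coordinates for some $n$, so they have distinct images.
\end{proof}

\section{A $\Z$-system which is WM but not EIC}\label{sec,Z}

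An exotic space for a quotient of $G$ is exotic for $G$, so we may pass to quotients freely. To produce exotic spaces we look for finite sets which control a given element in all unitary representations, although short products of their members do not reach it.

\begin{lem}\label{graph}
For every $n$ there is a finite graph $\Ga$ of girth greater than $n$, some of whose edges are marked, with the following property. If $f$ maps the vertices to a Hilbert space and $\|f(u)-f(w)\|\le\eta$ on all unmarked edges, then $\|f(u)-f(w)\|\le3\eta$ on some marked edge.
\end{lem}

\begin{proof}
Lubotzky, Phillips and Sarnak \cite{LPS} construct connected Cayley graphs of arbitrarily large girth, with seven pairs of mutually inverse generators and second largest eigenvalue at most $2\sqrt{13}$. Take one, with $N$ vertices, and mark the $N$ edges belonging to one pair.

Assume $\sum f(u)=0$ and put $S=\sum\|f(u)\|^2$. The sum of $\|f(u)-f(w)\|^2$ over all edges is at least $(14-2\sqrt{13})S\ge6.7S$. The sum over the marked edges is at most $4S$. Hence $2.7S\le6N\eta^2$, and the average over the marked edges is at most $24\eta^2/2.7\le9\eta^2$.
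\end{proof}

Orient the edges of $\Ga$. Given $\theta\in G$ and an element $a_u\in G$ for each vertex $u$, attach to the edge $e=(u,w)$ the element
\begin{equation}\label{qe}
q_e=a_u^{-1}a_w\theta_e,\qquad
\theta_e=\begin{cases}\theta&\text{if $e$ is marked,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Lemma \ref{graph}, applied to $f(u)=\pi(a_u)v$, shows that for every choice of the $a_u$,
\begin{equation}\label{force}
\|\pi(\theta)v-v\|\le4\max_e\|\pi(q_e)v-v\| .
\end{equation}

For countable $G$, fix a sequence $g_1,g_2,\dots$ in which each element occurs infinitely often. Given finite sets $Q_n\subset G$, regard the members of $Q_n^{\pm1}$ as letters of weight $1/n$. Let $W_n$ be the finite symmetric set of products of total weight less than $1$ of letters from $Q_1^{\pm1},\dots,Q_n^{\pm1}$. Thus $W_0=\{1\}$.

\begin{lem}\label{weights}
Suppose that $\|\pi(g_n)v-v\|\le8\max_{q\in Q_n}\|\pi(q)v-v\|$ for all $n$, $\pi$ and $v$, and that some $g_0\in G$ lies in no $W_n$. Then $G$ has an exotic space.
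\end{lem}

\begin{proof}
Let $\ell(g)$ be the minimum of $1$ and the infimum of the weights of products equal to $g$. Let $Z$ be the completion of $G$ for the left invariant pseudometric $\ell(g^{-1}h)$. It has more than one point, since $\ell(g_0)=1$. Each $B_\ep$ contains $Q_n$ for all large $n$, so condition (3) of Theorem \ref{crit} holds with $C=8$.
\end{proof}

\begin{thm}\label{solv}
The group $\R$ and all countably infinite virtually solvable groups have exotic spaces.
\end{thm}

\begin{proof}
Let $G$ be countably infinite and virtually solvable. Take a solvable normal subgroup of finite index, and consider the first infinite factor of its derived series. Passing to a quotient, we may assume that $G$ has an infinite abelian normal subgroup $A$ with $F=G/A$ finite.

We first reduce to the following situation. There are a $\Z F$-module $M$ and an infinite submodule $V$ such that $V\le G\le M\rtimes F$, and the ideal
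$$
I=\{r\in\Z F: rV\text{ is finite}\}
$$
annihilates $M$. Let $A_0\le A$ be the submodule generated by the values of a factor set of the extension. If $A'=A/A_0$ is infinite, then $G/A_0=A'\rtimes F$. The ideal $I=\{r:rA'\text{ is finite}\}$ is finitely generated as a group, so $IA'$ is finite, and we take $M=V=A'/IA'$. If $A'$ is finite, then $A$ is finitely generated. We take $M=A\otimes\Q$ and let $V$ be the image of $A$. As $H^2(F,M)=0$, the map $A\to M$ extends to a homomorphism $G\to M\rtimes F$. In both cases we replace $G$ by its image.

Let $b(g)$ be the $M$-coordinate of $g$, and fix a nonzero $g_0\in V$. Let $W_n'\subset M$ be the finite set of sums of total weight less than $1$ of elements $\pm f\,b(q)$, where $f\in F$, $q\in Q_j$ and $j\le n$, such an element having weight $1/j$. Since $b$ is a cocycle, $b(W_n)\subset W_n'$. By Lemma \ref{weights} it suffices to choose the $Q_n$ so that $g_0\notin W_n'$.

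Suppose $g_0\notin W'_{n-1}$. Let $Q_n$ consist of the elements \eqref{qe}, with $\theta=g_n$, with $\Ga$ of girth greater than $n$, and with $a_u\in V$ still to be chosen. Each element of $W_n'$ is the sum of an element of $W'_{n-1}$ and an element
\begin{equation}\label{chain}
\sum_e z_e\,b(q_e)=\sum_u(\partial z)_u\,a_u+\sum_e z_e\,b(\theta_e).
\end{equation}
Here $z$ runs over a finite set, independent of the $a_u$, of $1$-chains with coefficients in $\Z F$, each supported on fewer than $n$ edges.

The edges with $z_e\notin I$ form a forest. If there are none, \eqref{chain} vanishes. Otherwise $(\partial z)_u\notin I$ at a leaf $u$ of this forest, and the homomorphism $(a_u)\mapsto\sum(\partial z)_ua_u$ has infinite image. The tuples for which \eqref{chain} lies in $g_0-W'_{n-1}$ then form finitely many cosets of a subgroup of infinite index. By Neumann's lemma \cite{Ne}, a group is not a finite union of cosets of subgroups of infinite index. So some tuple works for all $z$, and then $g_0\notin W_n'$.

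For $G=\R$ take $M=V=\R$, $F$ trivial and $g_0=1$, and let $g_n$ run through the rationals. Admit every $x\in\R$ as an extra letter of weight $|x|$, so that $\ell$ is continuous. The sets $W_n'$ are now bounded. Choose $(a_u)$ off the kernels of the finitely many nonzero linear forms $\sum(\partial z)_ua_u$, and multiply it by a large number. The rest of the argument is unchanged, condition (3) passing from rational $g$ to real $g$ by continuity.
\end{proof}

\begin{cor}\label{Zexa}
There is a conservative, infinite measure preserving, rank one transformation which is weakly mixing and is an isometry of a complete separable metric space. In particular it is EUC but not EIC.
\end{cor}

\begin{proof}
An exotic $\Z$-space is infinite, so its points have trivial stabilizers. Apply Theorem \ref{inf}, taking the $F_n$ to be intervals, and transport the measure by $\Phi$. An ergodic invertible transformation of a non-atomic space is conservative.
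\end{proof}

\begin{rmk}
Tserunyan and Zomback prove that boundedly chaining actions are EIC, and ask for a WM action of $\Z$, or of another amenable group, which is not boundedly chaining \cite[Introduction]{TZ}. Corollary \ref{Zexa} provides one.
\end{rmk}

\section{Linear groups and mixed identities}\label{sec,lin}

\begin{defn}
Let $U\subset G\setminus\{1\}$ be symmetric and conjugation invariant. A word
$$
c_0\,y_{i_1}^{\pm1}\,c_1\cdots c_{k-1}\,y_{i_k}^{\pm1}\,c_k\qquad(k\ge1)
$$
in variables $y_i$ and constants $c_j\in G$ is \emph{$U$-reduced} if every constant standing between two mutually inverse letters belongs to $U$. We call $U$ \emph{generic} if, for any finitely many $U$-reduced words and any $g_0\in G$, some substitution from $G$ gives all these words values in $U\setminus\{g_0\}$.
\end{defn}

\begin{prop}\label{generic}
A nontrivial countable group with a generic subset has an exotic space.
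\end{prop}

\begin{proof}
Fix $g_0\ne1$. We choose the sets $Q_n$ of Lemma \ref{weights} so that $W_n\subset\{1\}\cup(U\setminus\{g_0\})$. Suppose this holds for $n-1$.

By genericity there is $\theta$ such that $\theta x\in U$ and $\theta g_nx\in U$ for all $x\in W_{n-1}$. Take two disjoint copies of a graph $\Ga$ of girth greater than $n$. Let $Q_n$ consist of the elements \eqref{qe}, formed with $\theta$ on the first copy and with $\theta'=\theta g_n$ on the second. By \eqref{force}, the inequality in Lemma \ref{weights} holds whatever the $a_u$ are.

Each element of $W_n\setminus W_{n-1}$ is the value of one of the finitely many expressions
$$
x_0\,q_{e_1}^{\pm1}\,x_1\cdots q_{e_k}^{\pm1}\,x_k,\qquad1\le k<n,\quad x_i\in W_{n-1},
$$
in which no $x_i=1$ stands between two formally inverse letters. Regard such an expression as a word in the variables $a_u$. Its $i$-th letter traverses $e_i$, in one direction or the other, from a vertex $u_i$ to a vertex $w_i$. The word is
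$$
c_0\,(a_{u_1}^{-1}a_{w_1})\,c_1\cdots(a_{u_k}^{-1}a_{w_k})\,c_k .
$$
If $w_i=u_{i+1}$, the two edges lie in the same copy, say the first. Then $c_i$ is one of $x_i$, $\theta x_i$, $x_i\theta^{-1}$, $\theta x_i\theta^{-1}$. So either $c_i\in U$ or $c_i=x_i=1$. In the latter case we cancel $a_{w_i}a_{u_{i+1}}^{-1}$.

Each maximal run of such cancellations follows a non-backtracking path with fewer than $n$ edges. Its endpoints $u,w$ are therefore distinct, and the run leaves $a_u^{-1}a_w$. The resulting word is $U$-reduced. Genericity now gives the required $a_u$.
\end{proof}

Recall that $G$ is \emph{mixed identity free} if no nontrivial element of $G*\Z$ vanishes under all substitutions from $G$.

\begin{thm}\label{lin}
A countably infinite group has an exotic space if it is mixed identity free, acylindrically hyperbolic, or linear over some field.
\end{thm}

\begin{proof}
Let $G$ be mixed identity free. Then any finitely many nontrivial elements of the free product of $G$ with a free group take nontrivial values under a single substitution \cite[Section 5]{HO}. Applying this to the words $w$ and $wg_0^{-1}$ shows that $G\setminus\{1\}$ is generic. The quotient of an acylindrically hyperbolic group by its maximal finite normal subgroup is mixed identity free \cite{HO}.

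Now let $G$ be linear over an algebraically closed field. By Theorem \ref{solv} we may assume that $G$ is not virtually solvable. We use a degeneration to rank one operators which is familiar from the study of identities with constants \cite{To}.

Let $S$ be the Zariski closure of $G$, and let $H\ne1$ be the adjoint semisimple quotient of $S^\circ$. Let $V$ be the irreducible $H$-module whose highest weight is the sum of the positive roots. Automorphisms of $H$ preserve the isomorphism class of $V$, so by Schur's lemma $S$ acts projectively on $V$. Replace $G$ and $H$ by their images in $PGL(V)$. Then $G$ normalizes $H$, and $G\cap H$ is Zariski dense in $H$.

For a Borel subgroup $B$ of $H$, let $v_B\in V$ and $\xi_B\in V^*$ span the $B$-stable lines. Since $\dim V>1$, we have $\xi_B(v_B)=0$. The set
$$
U_1=\{c\in PGL(V):\xi_B(cv_B)\ne0\text{ for some }B\}
$$
is open, is invariant under conjugation by $G$, and does not contain $1$. We claim that $U=G\cap U_1\cap U_1^{-1}$ is generic. The inverse of a $U$-reduced word is $U$-reduced, $H^m$ is irreducible, and $(G\cap H)^m$ is dense in it. So it suffices to show that, for a $U$-reduced word $w$ in $m$ variables, the open set
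$$
\{a\in H^m:w(a)\in U_1\setminus\{g_0\}\}
$$
is nonempty.

Take opposite Borel subgroups $B^\pm$ and a regular dominant cocharacter $\tau$ of their common torus. In the projective space of $\operatorname{End}V$, the values of $\tau(t)$ and $\tau(t)^{-1}$ at $t=\infty$ are $v_{B^+}\otimes\xi_{B^-}$ and $v_{B^-}\otimes\xi_{B^+}$. Substitute $a_i=h_i\tau(t)h_i'$ with $h_i,h'_i\in H$. The value of $w(a)$ at $t=\infty$ is a rank one operator, provided that for each interior constant $c$ of $w$ a certain scalar $\xi_{B^\pm}(hch'v_{B^\pm})$ is nonzero. There are two cases.

If the neighbours of $c$ are not mutually inverse, then $h$ and $h'$ are, up to inversion, two different members of the list $h_i,h_i'$. The scalar is not identically zero because $V$ is irreducible. If the neighbours are mutually inverse, the scalar is $\xi_B(cv_B)$, where $B$ ranges over all Borel subgroups. It is not identically zero because $c\in U_1$.

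So for suitable $h_i,h_i'$ the value at $t=\infty$ is a rank one operator $v\otimes\xi$. The $v_B$ span $V$, the $\xi_B$ span $V^*$, and the variety of Borel subgroups is irreducible. Hence $\xi_B(v)\xi(v_B)\ne0$ for some $B$. For all but finitely many $t$ we therefore have $w(a)\in U_1$. Since $g_0$ is invertible, we also have $w(a)\ne g_0$ for all but finitely many $t$.
\end{proof}

Theorems \ref{solv} and \ref{lin} prove part (3) of Theorem \ref{main}.

\section{Abelian groups and connected groups}\label{sec,conn}

\begin{thm}\label{conn}
If $\ab$ is not compact, then $G$ has a system which is WM but not EIC. If $G$ is abelian or connected and $\ab$ is compact, then WM $=$ EIC for $G$.
\end{thm}

\begin{proof}
A noncompact locally compact abelian group has a quotient which is $\R$ or is infinite and discrete. So the first assertion follows from Theorem \ref{solv} and Corollary \ref{iff}. For the second, suppose that $\ab$ is compact and that $Z$ is an exotic $G$-space. We make three observations.

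(a) \emph{$Z$ is not compact. If $G$ is connected, no ball of $Z$ is relatively compact.} Otherwise $Z$ is compact, or is connected and locally compact. Its isometry group is then locally compact and acts properly (in the second case by the theorem of van Dantzig and van der Waerden). This group is transitive, as its orbits are closed and dense. So $Z$ has an invariant Radon measure $m$. For small $r$, the map $z\mapsto\max(r-d(z,\cdot),0)\in L_2(Z,m)$ is continuous, equivariant and non-constant.

(b) \emph{If a closed normal subgroup $N$ does not have dense orbits, then $G/N$ has an exotic space.} Indeed, take the completion of $Z$ for the pseudometric $\inf_{g\in N}d(z,gz')$.

(c) \emph{A central subgroup does not have dense orbits.} Otherwise each element of $G$ acts as a pointwise limit of central elements. Then $G$ acts through $\ab$, and $Z$ is compact.

The abelian case follows from (a). Let $G$ be connected. By the Gleason--Yamabe theorem, (a) and (b), we may assume that $G$ is a Lie group, and we take a counterexample of least dimension. By (b), every closed normal subgroup of positive dimension has dense orbits.

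\emph{Case I: $G$ is not semisimple.} Let $N$ be a closed connected abelian normal subgroup of least positive dimension. It is not a torus, by (a), and not central, by (c). So $N=\R^k$, and $G$ acts on it irreducibly and nontrivially. Since $N$ is abelian with dense orbits, $\ell(v)=d(vz,z)$ does not depend on $z$ for $v\in N$. Hence $\ell|_N$ is $G$-invariant. By (a) there are $v_n\to\infty$ in $N$ with $\ell(v_n)\to0$. We may assume that $v_n/|v_n|\to w$.

The vectors $gYw$, with $g\in G$ and $Y$ in the Lie algebra of $G$, span a nonzero invariant subspace. So some of them, $g_1Y_1w,\dots,g_kY_kw$, form a basis of $N$. By the inverse function theorem there is $c>0$ such that, for all $w'$ near $w$, the image of
$$
(s_1,\dots,s_k)\mapsto\sum_i g_i\big(\exp(s_iY_i)w'-w'\big)
$$
contains the ball of radius $c$ about $0$. Thus, for large $n$, $\ell\le2k\,\ell(v_n)$ on the ball of radius $c|v_n|$. It follows that $\ell|_N=0$, so $Z$ is a point, a contradiction.

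\emph{Case II: $G$ is semisimple.} By (b) and (c) we may assume that its centre is trivial. Let $N$ be a simple factor. By (a) there are $g_n\to\infty$ in $N$ with $g_nz_0\to z_0$. We use Mautner's argument, as in \cite{BG}.

Write $g_n=k_na_nk_n'$ in a Cartan decomposition. We may assume that $k_n\to k$ and $k'_n\to k'$. Put $y=k'z_0$, so that $a_ny\to k^{-1}z_0$. For $m(n)$ growing fast enough, $b_n=a_n^{-1}a_{m(n)}$ tends to infinity and $b_ny\to y$. We may assume that the direction of $\log b_n$ converges to that of some $Y\ne0$. Let $U^\pm$ be the unipotent subgroups corresponding to the roots which are positive, respectively negative, on $Y$. For $u\in U^+$,
$$
d(uy,y)=\lim d(ub_ny,b_ny)=\lim d(b_n^{-1}ub_ny,y)=0 .
$$
The same holds for $u\in U^-$, using $b_n^{-1}$. These two subgroups generate $N$. So $N$ fixes $y$ and $Z$ is a point, a contradiction.
\end{proof}

\section{An infinite countable group for which WM $=$ EIC}\label{sec,monster}

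In view of Sections \ref{sec,Z} and \ref{sec,lin}, one might expect every countably infinite group to have an exotic space. This is false.

\begin{thm}\label{monster}
For every sufficiently large prime $p$ there is an infinite group $G=\gp{a_1,a_2}$ of exponent $p$ all of whose isometric actions have discrete orbits. For this group WM $=$ EIC. In fact every ergodic non-atomic $G$-system is EIC.
\end{thm}

We use the graded presentations of \cite[\S\S25--27]{Ol}; see also \cite[Section 4]{KOO} and \cite{KT}. They depend on parameters $1\ll\alpha^{-1}\ll h\ll d\ll n$, and as in \cite[\S27]{Ol} we take $n=\lfloor p/(h+1)\rfloor$. In this section $d$ denotes this parameter.

The group $G(0)$ is free on $a_1,a_2$, and ``in rank $i$'' means ``in $G(i)$''. The \emph{periods of rank $i$} form a maximal set of words of length $i$ such that, in rank $i-1$, none is conjugate to a power of a shorter word and none is conjugate to another or to the inverse of another. The group $G(i)$ is obtained from $G(i-1)$ by adding, for each period $A$ of rank $i$, the relator $A^p$ and some relators
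$$
T_1A^{n_1}T_2A^{n_2}\cdots T_hA^{n_h}.
$$
The limit group is $G$. Ol'shanskii's \emph{condition R} holds if these last relators satisfy the following.
\begin{itemize}
\item[(a)] $n\le n_k\le(1+\frac1{2h})n$. In particular $hn_k\le p$.
\item[(b)] $|T_k|<di$, and in rank $i-1$ the word $T_k$ is neither equal to a shorter word nor contained in $\gp A$.
\item[(c)] No relator is a proper power, and a cyclic subword containing at least $\alpha^{-1}-4$ of the $T_k$ occurs in its relator only once.
\item[(d)] Let $T_kA^{n_k}\cdots T_{k+l}$ and $T'_{k'}A^{n'_{k'}}\cdots T'_{k'+l}$, with $l\ge\alpha^{-1}-4$, be cyclic subwords of relators with period $A$. Suppose that $T'_{k'+j}=A^{r_j}T_{k+j}A^{s_j}$ in rank $i-1$ for $0\le j\le l$, and that $s_j+n'_{k'+j}+r_{j+1}=n_{k+j}$ for $j<l$. Then they are the same subword of the same relator, and all $r_j,s_j$ vanish.
\end{itemize}
Since all the exponents are positive, inverses of relators need not be considered in (d). We use the following consequences of condition R from \cite{Ol}. Here $[x,y]=xyx^{-1}y^{-1}$.
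\begin{itemize}
\item[(O1)] $G$ is infinite. Each nontrivial element is conjugate to a power of a period and has centralizer of order $p$ (\S26).
\item[(O2)] If $A$ is a period of rank $i$, and $T\notin\gp A$ and $A^rTA^s=T$ in rank $i-1$, then $r=s=0$. This requires condition R only below rank $i$ (\S25).
\item[(O3)] Two words $X,X'$ which are conjugate and nontrivial in $G$ have a conjugator of length at most $(\frac12+\alpha)(|X|+|X'|)$ (Lemma 25.4).
\item[(O4)] A word of length at most $4di$ which is trivial in $G$ is trivial in rank $i-1$ (Lemma 23.16, as $d\ll n$).
\item[(O5)] If $[x,y]\ne1$ is conjugate to a power of the period $A$, there is $z\in G$ such that $z^{-1}[x,y]z\in\gp A$ and $z^{-1}xz$ is represented by a word of length less than $d|A|$ (Lemma 25.21).
\end{itemize}

\begin{prop}\label{PQ}
The relators can be chosen so that condition R holds and, for some constant $K$:
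\begin{itemize}
\item[(P)] If $x,y\in G$ do not commute, there is $z\in G$ such that $za_1z^{-1}$ and $za_2z^{-1}$ are products of at most $K$ of the elements $x^{\pm1},y^{\pm1}$.
\item[(Q)] Every $t\in G$ is a product of at most $K$ of the elements $a_1^{\pm1}$, $ta_1^{\pm1}t^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
1. \emph{The relators.} Let $A$ be a period of rank $i$. Consider the double cosets of $\gp A$ in $G(i-1)$, other than $\gp A$, which contain a word of length less than $di$. Choose a shortest word in each, and let $\mathcal Y_A$ be the set of chosen words.

Let $T\in\mathcal Y_A$ and let $r$ be a residue modulo $p$. If there are a word $Y$ with $|Y|<di$ and integers $k,l$ with
\begin{equation}\label{Y}
Y^{-1}a_1Y=A^kTA^l\ \text{ in rank }i-1,\qquad k+l\equiv r\pmod p,
\end{equation}
choose one such word and call it $Y_{T,r}$. Let $\mathcal C(T)$ be the set of words in $\mathcal Y_A\setminus\{T\}$ whose double coset contains $a_1$, $a_2$ or some $Y_{T,r}$. It has at most $p+2$ elements. Give them distinct labels $(j_0,j_1)$ with $0\le j_0,j_1<m=\lceil\sqrt{p+2}\,\rceil$. For $c\in\mathcal C(T)$ with label $(j_0,j_1)$, we impose the relator
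\begin{equation}\label{rel}
cA^{n_1}TA^{n_2}\cdots TA^{n_h},\qquad n_k=n+k+h\,j_{k\bmod2}.
\end{equation}
Ol'shanskii's relators have this shape with $c=a_1,a_2$. The relators for the conjugators $Y_{T,r}$ are the new ingredient.

2. \emph{Condition R.} We argue by induction on the rank, following \cite[Lemma 27.2]{Ol}. Condition (a) holds since $n_k\le n+hm$ and $m=O(\sqrt{hn})$. Condition (b) holds by the choice of $\mathcal Y_A$.

In (d), all the words $T_k,T'_{k'}$ lie in $\mathcal Y_A$, which meets each double coset at most once. So corresponding words coincide. By (O2) all $r_j,s_j$ vanish, so corresponding exponents are equal. Three consecutive exponents determine their position and the label, and the subword also determines $T$. This proves (d), even for $l\ge3$.

For (c), compare two occurrences of a subword. Since $A$ is not a proper power, blocks $A^{n_k}$ which overlap in at least $2|A|$ letters do so in phase. A block cannot overlap two consecutive blocks in this way, for then the word between them would be a power of $A$, contrary to (b). As $d\ll n$, each complete block overlaps some block in this way. Hence the blocks of the two occurrences correspond in order, and the equalities in (d) hold in the free group. So the occurrences coincide. The same argument shows that no relator is a proper power.

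3. \emph{Property (P).} Say that an element is \emph{bounded in} $x,y$ if it is a product of a number of factors $x^{\pm1},y^{\pm1}$ which is bounded in terms of $p$ and $h$. By \eqref{rel} and $A^p=1$, the elements $a_1$, $a_2$ and $Y_{T,r}$ are bounded in $A,T$. This includes those which lie in $\gp A$ or in $\gp AT\gp A$.

Note also that $\gp x$ is its own normalizer for $x\ne1$. This follows from (O1), because $G$ has exponent $p$ and $\operatorname{Aut}(\Z/p)$ has order $p-1$.

Let $x,y$ not commute, and let $A$ and $z$ be as in (O5). Let $i=|A|$, and let $B$ be a word representing $z^{-1}xz$ with $|B|<di$. If $B$ were in $\gp A$, then $x$ would commute with $[x,y]$, and $y$ would normalize $\gp x$. Hence $B=A^kTA^l$ in rank $i-1$ for some $T\in\mathcal Y_A$. As $p$ is prime, $zAz^{-1}$ is a power of $[x,y]$. So $zAz^{-1}$ and $zTz^{-1}$ are bounded in $x,y$, and therefore so are
\begin{equation}\label{bdd}
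za_1z^{-1},\qquad za_2z^{-1},\qquad zY_{T,r}z^{-1}.
\end{equation}
This proves (P).

4. \emph{Property (Q).} We claim that if $x=va_1v^{-1}$ in step 3, then $zv^{-1}$ is bounded in $x,y$. After conjugating $x,y$ by $v$ and replacing $z$ by $v^{-1}z$, we may assume that $v=1$. By (O3) there is a word $Y$ with $|Y|<di$ and $Y^{-1}a_1Y=B$ in $G$. By (O4) this equality holds in rank $i-1$. So $Y_{T,r}$ is defined for $r=k+l$. Let $k',l'$ be its exponents in \eqref{Y}, and put $s=k-k'\equiv l'-l$. In $G$ we have
$$
Y_{T,r}^{-1}a_1Y_{T,r}=A^{-s}BA^{s}=(zA^s)^{-1}a_1(zA^s).
$$
By (O1), $Y_{T,r}A^{-s}=a_1^jz$ for some $j$. Then $za_1^j=z(Y_{T,r}A^{-s})z^{-1}$ is bounded in $x,y$ by \eqref{bdd}. Since $x=a_1$, the claim follows.

Property (Q) is clear for $t\in\gp{a_1}$. For other $t$, the elements $x=a_1$ and $y=ta_1t^{-1}$ do not commute. Since $[y,x]=[x,y]^{-1}$, we can apply (O5) to $(x,y)$ and to $(y,x)$ with the same period $A$. This gives elements $z$ and $z'$, and by the claim $z$ and $z't^{-1}$ are bounded in $x,y$. Both $z$ and $z'$ conjugate $\gp A$ onto $\gp{[x,y]}$, so $z'z^{-1}$ is a power of $[x,y]$. Hence
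$$
t=(z't^{-1})^{-1}\,(z'z^{-1})\,z
$$
is bounded in $x,y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monster}]
Let $G$ be as in Proposition \ref{PQ}. Let $z_0$ be a point of an isometric $G$-space, and define $\ell$ and $B_\ep$ as in Section \ref{sec,crit}. Suppose that every $B_\ep$ contains two elements which do not commute. Let $0<\ep'<\ep$. By (P) there are $u$, depending only on $\ep$, and $u'$, such that
$$
\ell(ua_ju^{-1})\le K\ep,\qquad\ell(u'a_ju'^{-1})\le K\ep'\qquad(j=1,2).
$$
The element $t=u'u^{-1}$ conjugates $ua_1u^{-1}$ to $u'a_1u'^{-1}$. Property (Q), conjugated by $u$, gives $\ell(t)\le K^2\ep$. For any $g\in G$ we have $tgt^{-1}=u'(u^{-1}gu)u'^{-1}$. Hence
$$
\ell(g)\le2K^2\ep+K\ep'\,|u^{-1}gu|,
$$
where $|\cdot|$ is the word length in $a_1,a_2$. Letting first $\ep'\to0$ and then $\ep\to0$, we get $\ell=0$.

So either $z_0$ is fixed, or some $B_\ep$ consists of commuting elements and has at most $p$ members, by (O1). In the second case the orbit of $z_0$ is uniformly discrete and its stabilizer is finite. As in Theorem \ref{inf}, a discrete space is not exotic. Hence WM $=$ EIC by Corollary \ref{iff}.

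Finally, an ergodic system which is not EIC has a factor $G/H$ with $H$ finite. The group $H$ acts ergodically on the fibre over the trivial coset, so the system is atomic.
\end{proof}

Our results leave the following two classes of groups undecided.

\begin{prob}
Does every countably infinite amenable group have an exotic space? Does every countably infinite residually finite group have one?
\end{prob}

\end{document}
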